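\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ms}{\mu_\sigma}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the planar rarefaction wave limit]{A short proof of the hydrodynamic limit of the Boltzmann equation to the planar rarefaction wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of G.~Wang, Y.~Wang and J.~Zhou on the Hilbert expansion of the Boltzmann equation around a planar rarefaction wave in $\R^3$, for all cut-off potentials $-3<\gamma\le1$. The proof rests on an elementary inequality, which bounds the nonlocal part of the linearized collision operator by a small multiple of a weighted $L^\infty_v$-norm plus a multiple of the $L^1_v$-norm. This one inequality yields both the bounds on the Hilbert coefficients and the $L^\infty$-estimate of the remainder. It replaces Grad's kernel estimates, the decay and commutator estimates for the pseudo-inverse, and the case analysis of the $L^2$-$L^\infty$ method. The solution is then obtained by a contraction on the whole time interval.
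\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the limit of small Knudsen number $\ep>0$ in the Boltzmann equation
\begin{equation}\label{BE}
DF^\ep=\frac1\ep Q(F^\ep,F^\ep),\qquad D:=\pa_t+v\cdot\nabla_x,
\end{equation}
for a density $F^\ep(t,x,v)\ge0$ with $x,v\in\R^3$. We write the collision operator as $Q(F,G)=Q_+(F,G)-\nu[F]G$, where
\[
Q_+(F,G)=\iint_{\R^3\times\mathbb S^2}B\,F(u')G(v')\,d\omega du,\qquad
\nu[F]=\iint_{\R^3\times\mathbb S^2}B\,F(u)\,d\omega du,
\]
and $u'=u+[(v-u)\cdot\omega]\omega$, $v'=v-[(v-u)\cdot\omega]\omega$. With $\cos\vartheta=(v-u)\cdot\omega/|v-u|$, the kernel is
\[
B=|v-u|^\gamma b(\vartheta),\qquad -3<\gamma\le1,\qquad 0\le b(\vartheta)\lesssim|\cos\vartheta|,
\]
and $b$ is not zero almost everywhere.

For smooth flows, the compressible Euler limit of \eqref{BE} was justified by Nishida \cite{Nishida} and Caflisch \cite{Caflisch}. Guo, Jang and Jiang \cite{GJJ1,GJJ2} revisited Caflisch's expansion with the $L^2$-$L^\infty$ method of Guo \cite{Guo2010}. In one space dimension the limit is also known for shocks \cite{Yu}, rarefaction waves \cite{XZ}, contact discontinuities \cite{HWY} and their superpositions \cite{HWWY,CKK}. In three dimensions, G.~Wang, Y.~Wang and J.~Zhou \cite{WWZ} proved the limit to a planar rarefaction wave. They expand around a wave smoothed at scale $\ep^\eta$, and estimate the remainder in $L^2$ on balls of radius $\ep^{-2\eta}$.

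Theirs is the only proof of this result known to us, and it has two long parts. The first bounds the Hilbert coefficients. It uses the pointwise decay of the pseudo-inverse $\bL^{-1}$ of the linearized operator, quoted from \cite{Caflisch}, and explicit formulas for all space-time derivatives of $\bL^{-1}$. The decay property is itself substantial: Jiang, Luo and Tang \cite{JLT} pointed out that it does not follow from Grad's work \cite{Grad}, and the versions proved in \cite{JLT,OW} use velocity derivatives when $\gamma\le-\frac32$. The second part is the $L^\infty$-estimate. It uses a splitting of the collision kernel, the pointwise kernel bounds of \cite{GJJ2,DHWY}, and an iterated Duhamel formula divided into four cases.

Our purpose is to replace both parts by short consequences of one inequality, \eqref{key} below. The only nonelementary fact about the collision operator that we quote is the classical coercivity estimate \eqref{coer}.

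\subsection{Hilbert expansion}
Put $Q_s(F,G)=Q(F,G)+Q(G,F)$. A function $G(v)$ is called \emph{microscopic} if $\int(1,v,|v|^2)G\,dv=0$. By the conservation laws, $Q(G,G)$ and $Q_s(F,G)$ are microscopic. We look for a solution
\begin{equation}\label{exp}
F^\ep=\sum_{n=0}^5\ep^nF_n+\ep^3F_R^\ep,
\end{equation}
whose coefficients satisfy
\begin{equation}\label{hier}
\begin{gathered}
Q(F_0,F_0)=0,\qquad DF_n=\sum_{i+j=n+1}Q(F_i,F_j)\quad(0\le n\le4),\\
DF_5\ \text{is microscopic}.
\end{gathered}
\end{equation}
The last requirement is the solvability condition for $F_6$. Then \eqref{BE} holds if and only if $R=F_R^\ep$ solves
\begin{equation}\label{rem}
DR-\frac1\ep Q_s(F_0,R)=\mathcal S(R):=\ep^2Q(R,R)+Q_s(H,R)+\ep^2Z,
\end{equation}
where
\[
H=\sum_{n=1}^5\ep^{n-1}F_n,\qquad
Z=\sum_{\substack{i+j\ge6\\1\le i,j\le5}}\ep^{i+j-6}Q(F_i,F_j)-DF_5.
\]
Note that $\mathcal S(R)$ is microscopic for every $R$. The leading term $F_0$ is a local Maxwellian, and $DF_0$ is microscopic exactly when its density, velocity and temperature $(\rho,u,\theta)$ solve the compressible Euler system with pressure $\rho\theta$ and internal energy $\frac32\theta$.

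\subsection{Planar rarefaction wave}
Fix states $(\rho_\pm,u_\pm,\theta_\pm)$, with $\rho_\pm,\theta_\pm>0$ and $u_\pm=(u^1_\pm,0,0)$, that are joined by a $1$-rarefaction wave. (A $3$-wave reduces to this by reflection.) The states in the wave are parametrized by the characteristic speed $w\in[w_-,w_+]$ through
\begin{equation}\label{curve}
\begin{gathered}
u^1-\sqrt{5\theta/3}=w,\qquad u^1+\sqrt{15\theta}=u^1_++\sqrt{15\theta_+},\\
\rho\theta^{-3/2}=\rho_+\theta_+^{-3/2},\qquad u^2=u^3=0.
\end{gathered}
\end{equation}
Let $M_w(v)=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$ be the corresponding Maxwellian. The Riemann solution is given by $w=w^r(x_1/t)$, the point of $[w_-,w_+]$ nearest to $x_1/t$.

As in \cite{Xin,WWZ}, for $\sigma\in(0,1]$ we let $w(t,x_1)$ be the smooth solution of
\begin{equation}\label{burgers}
\pa_tw+w\pa_{x_1}w=0,\qquad w(0,x_1)=w_\sigma(x_1):=\frac{w_++w_-}2+d\tanh\frac{x_1}\sigma,
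\end{equation}
where $d=(w_+-w_-)/2>0$. The associated states $(\rho_0,u_0,\theta_0)(t,x_1)$ form a smooth solution of the Euler system. We set
\[
F_0=\ms:=M_{w(t,x_1)},\qquad \mu:=M_{w^r(x_1/t)},\qquad \xi:=\frac{v-u_0}{\sqrt{\theta_0}}.
\]

\subsection{Main results}
Assume that $\max\theta_\pm<2\min\theta_\pm$, and fix $\theta_M$ with
\begin{equation}\label{temp}
\theta_M<\min\theta_\pm\le\max\theta_\pm<2\theta_M.
\end{equation}
Let $\mu_M=(2\pi\theta_M)^{-3/2}e^{-|v|^2/2\theta_M}$ and $\jb v=(1+|v|^2)^{1/2}$. We denote by $\bP$ the orthogonal projection in $L^2(\ms^{-1}dv)$ onto the span of $\ms,v\ms,|v|^2\ms$. Its kernel consists of the microscopic functions. The free data in \eqref{hier} are the initial values of $(\rho_n,u_n,\theta_n)$, where
\begin{equation}\label{macro}
\bP F_n=\Big\{\frac{\rho_n}{\rho_0}+\frac{u_n\cdot\xi}{\sqrt{\theta_0}}+\frac{\theta_n}{6\theta_0}(|\xi|^2-3)\Big\}\ms.
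\end{equation}

\begin{theorem}[Estimates on the linear terms]\label{thm1}
Assume \eqref{temp}. Let the data $(\rho_n,u_n,\theta_n)(0,x_1)$, $1\le n\le5$, be bounded in $H^s(\R)$ independently of $\sigma\in(0,1]$, where $s>\frac{19}2$. Then \eqref{hier} determines $F_1,\dots,F_5$ as functions of $(t,x_1,v)$. There is an absolute constant $N$ such that, for every $k\ge0$,
\[
|F_n|+|DF_n|\le C_k\sigma^{-N}\jb v^{-k}\sqrt{\mu_M},\qquad 0\le t\le\sigma^{-1}.
\]
\end{theorem}

Fix $\beta\ge2$, and define $f^\ep$ and $h^\ep$ by
\[
F_R^\ep=\sqrt{\ms}\,f^\ep=\jb v^{-2\beta}\sqrt{\mu_M}\,h^\ep.
\]
Solutions are understood in the mild sense: they are absolutely continuous, and satisfy the equation, along almost every line $t\mapsto(t,x+tv,v)$. The following is the main theorem of \cite{WWZ} (Theorem 1.3 there).

\begin{theorem}\label{thm2}
There is an absolute constant $\eta_0\in(0,\frac1{100})$ with the following property. Let $0<\eta\le\eta_0$, $\sigma=\ep^\eta$ and $a=\ep^{-2\eta}$, and let the assumptions of Theorem \ref{thm1} hold. Suppose that $F^\ep(0)\ge0$ has the form \eqref{exp}, with
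\begin{equation}\label{data}
\sup_{x_0\in\R^3}\|f^\ep(0)I_{\{|x-x_0|\le2a\}}\|_{L^2_{x,v}}\lesssim\ep^{-\frac18}a^3,\qquad
\Big\|\frac{\ep^{3/2}}{a^3}h^\ep(0)\Big\|_{L^\infty_{x,v}}\lesssim1.
\end{equation}
Then there is $\ep_0>0$ such that, for $0<\ep\le\ep_0$, equation \eqref{BE} has a unique solution \eqref{exp} on $[0,\ep^{-\eta}]$ with this initial value and with $h^\ep$ bounded. It is nonnegative, and
\begin{align}
\sup_{0\le t\le\ep^{-\eta}}\sup_{x_0\in\R^3}\|f^\ep(t)I_{\{|x-x_0|\le2a\}}\|_{L^2_{x,v}}&\lesssim\ep^{-\frac{33}{200}}a^3,\label{main2}\\
\sup_{0\le t\le\ep^{-\eta}}\Big\|\frac{\ep^{3/2}}{a^3}h^\ep(t)\Big\|_{L^\infty_{x,v}}&\lesssim\ep^{-\frac14}.\label{maininf}
\end{align}
\end{theorem}

\begin{remark}
The range $\beta\ge2$ contains the range $\beta\ge\frac94+2(3-\gamma)$ of \cite{WWZ}. We have made three conventions of that paper explicit. Its Sobolev index $s$ is left unspecified, and must be large enough for $DF_5$ to be bounded. Its condition on $\theta_M$ is printed as $\theta_M<\max\theta_0<2\theta_M$, but it uses the Gaussian decay of $\mu_M/\ms$, that is, \eqref{temp}; compare \cite{OW}. Finally, as in the proof there, $\ep_0$ depends on all the fixed quantities, including the implicit constants in \eqref{data}.
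\end{remark}

\begin{remark}
The auxiliary Theorem 1.1 of \cite{WWZ} asserts a sharper velocity decay than Theorem \ref{thm1}, for instance $|F_1|\lesssim\jb v^3\ms$ at fixed $t$ and $\sigma$. We neither use nor claim this. For $\gamma<0$ it cannot hold as printed: it would give $|Q_s(\ms,F_1)|\lesssim\jb v^{3+\gamma}\ms$, whereas $D\ms/\ms$ is a polynomial of degree exactly three.
\end{remark}

\begin{corollary}[Hydrodynamic limit]\label{cor}
In the setting of Theorem \ref{thm2}, for each $\zeta\in(0,\eta)$,
\[
\sup_{\ep^\zeta\le t\le\ep^{-\eta}}\Big\|\frac{F^\ep(t)-\mu(t)}{\sqrt{\mu_M}}\Big\|_{L^\infty_{x,v}}\lesssim\ep^{\eta-\zeta}|\ln\ep|.
\]
\end{corollary}

Let us describe the proof. Write the linearized operator as $\bL=\nu-K$. Inequality \eqref{key} says that, in a weighted supremum norm,
\[
\|\nu^{-1}KG\|\le\delta\|G\|+C_\delta\|G\|_{L^1_v}\qquad\text{for every }\delta>0.
\]
Its proof needs no formula for the kernel of $K$. For large $v$ there is a gain of weight, and for bounded $v$ the operator is dominated by convolution with some integrable function.

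Together with coercivity, this inequality shows that $\bL+\bP$ is an isomorphism between two Banach spaces that do not depend on $(t,x)$. Inversion is a smooth operation, so no derivative of $\bL^{-1}$ has to be computed. The macroscopic equations are diagonal in a suitable basis, and Theorem \ref{thm1} follows by integration along characteristics.

Inserted into Duhamel's formula, the same inequality reduces the $L^\infty$-estimate to a bound on the scalar function $\int|R|\,dv$. H\"older's inequality with exponent $4$ then produces the integrable time singularity $\tau^{-3/4}$, so no cases have to be distinguished. In the $L^2$-estimate we localize with $e^{-|x-x_0|/a}$ instead of a compactly supported function. This keeps the estimate linear, and a contraction takes the place of a local existence theorem and a continuity argument.

Much of the framework is taken from earlier work. The scales $\sigma$ and $a$, the idea of a localized $L^2$-estimate, and the use of the dissipation to absorb $Q_s(H,R)$ come from \cite{WWZ}. The two Maxwellian weights and the splitting of velocities in \eqref{interp} come from \cite{GJJ1,GJJ2}. Turning a velocity integral into a space integral in Duhamel's formula goes back to Vidav \cite{Vidav} and Guo \cite{Guo2010}, and the $L^\infty_xL^1_v$-norm is used as an intermediate quantity in \cite{DHWY}. The gain of weight and the compactness properties of $K$ are classical \cite{Grad,Guo2003}, and \eqref{key} is an inequality of Ehrling's type expressing them. Estimates like \eqref{bil2} appear in \cite{GPS}, and exponential weights are a standard tool for uniformly local norms. What we add is the direct proof of \eqref{key} and the two arguments built on it.

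Section 2 states the preliminary lemmas, which are proved in the Appendix. Theorem \ref{thm1} is proved in Section 3. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section 4.

\medskip
\noindent{\bf Notations.} We always take $T=\sigma^{-1}$ and $a=\sigma^{-2}$. Positive constants $C,c$ may depend on the end states, $B$, $\theta_M$, the indices of the norms and the bounds on the data, but not on $\ep,\sigma,t,x$. The letters $N$ and $C_*$ denote absolute constants. All of these may change from line to line. Pointwise inequalities between measurable functions hold almost everywhere.

\section{Preliminaries}

We begin with the smooth wave. The first two parts of the next lemma are variants of estimates in \cite{Xin}.

\begin{lemma}\label{lemwave}
Let $w$ solve \eqref{burgers}, and put $\ell(t)=d/(\sigma+dt)$.

\noindent 1) We have $0\le\pa_{x_1}w\le\ell(t)$ and $\exp\int_0^T\ell\,dt\le C\sigma^{-2}$. On $[0,T]\times\R$, the derivatives of $w$ of order $m$ are bounded by $C_m\sigma^{-N_m}$, where $N_m$ depends only on $m$.

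\noindent 2) For $t>0$, $|w(t,x_1)-w^r(x_1/t)|\le t^{-1}\sigma|\ln\sigma|+2d\sigma^2$.

\noindent 3) For each polynomial $e$ there is a polynomial $\tilde e$, depending only on $e$, such that
\begin{equation}\label{Dpoly}
D\big(e(\xi)\ms\big)=(\pa_{x_1}w)\,\tilde e(\xi)\ms.
\end{equation}
\end{lemma}

In the rest of this section $(t,x)$ is fixed. Thus $\ms=M_w$ for some $w\in[w_-,w_+]$, and all constants are uniform in $w$. For functions of $v$ we define
\begin{gather*}
W_k=\jb v^ke^{|v|^2/4\theta_M},\qquad |G|_k=\|W_kG\|_{L^\infty_v},\qquad X_k=\{G:|G|_k<\infty\},\\
(F,G)=\int\frac{FG}{\ms}\,dv,\qquad [G]_l^2=\int\jb v^l\frac{G^2}{\ms}\,dv.
\end{gather*}
The spaces $X_k$ do not depend on $w$. The upper bound in \eqref{temp} makes $w\mapsto M_w$ a smooth map into every $X_k$. The lower bound gives $W_0^{-2}\ms^{-1}\le Ce^{-c|v|^2}$. Hence, by the Cauchy--Schwarz inequality, for all real $k$ and $l$,
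\begin{equation}\label{embed}
\|G\|_{L^1_v}+|\bP G|_k\le C[G]_l,\qquad [G]_l\le C|G|_0.
\end{equation}
Distinguishing whether $\jb v^6\le\ep^{-1/4}$ or not, we find $\jb v^3\le\ep^{-1/4}\jb v^{-3}+\ep^4\jb v^{99}$. Therefore
\begin{equation}\label{interp}
[G]_3^2\le\ep^{-1/4}[G]_{-3}^2+C\ep^4|G|_0^2.
\end{equation}

The linearized operator is $\bL G=-Q_s(\ms,G)=\nu G-KG$, where
\[
\nu=\nu[\ms],\qquad KG=Q_+(\ms,G)+Q_+(G,\ms)-\nu[G]\ms.
\]
Since $\int|v-u|^\gamma e^{-c|u|^2}du$ is comparable to $\jb v^\gamma$, we have
\begin{equation}\label{nu}
c\jb v^\gamma\le\nu\le C\jb v^\gamma,\qquad |\nu[G]|\le C\jb v^\gamma|G|_0.
\end{equation}
We use the classical coercivity estimate \cite{Grad,Guo2003,Mouhot}: there is $c_0>0$ such that
\begin{equation}\label{coer}
(\bL G,G)\ge c_0[G-\bP G]_\gamma^2,\qquad G\in X_0.
\end{equation}
Translation and dilation in $v$ reduce it to the standard Maxwellian, so $c_0$ is uniform in $w$.\footnote{If $b$ vanishes for some angles, compare with $b=|\cos\vartheta|$. For fixed $v+u$ and $|v-u|$, the quadratic form is a multiple of the Dirichlet form of a zonal probability density on $\mathbb S^2$, and this has a spectral gap by the Funk--Hecke formula.}

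\begin{lemma}\label{lemQ}
For $k\ge3$,
\begin{align}
|Q_+(F,G)|_{k+2-\gamma}+|Q(F,G)|_{k-\gamma}&\le C|F|_k|G|_k,\label{bilinf}\\
[Q_s(F,G)]_{-\gamma}&\le C|F|_0[G]_\gamma.\label{bil2}
\end{align}
\end{lemma}

\begin{lemma}\label{lemK}
For $k\ge3$ the operator $K$ is bounded on $X_k$, and for every $\delta>0$,
\begin{equation}\label{key}
|KG|_{k-\gamma}\le\delta|G|_k+C_\delta\|G\|_{L^1_v}.
\end{equation}
\end{lemma}

\begin{lemma}\label{leminv}
For $k\ge3$ the operator $\bL+\bP:X_k\to X_{k-\gamma}$ is invertible, and its inverse is a $C^\infty$ function of $w\in[w_-,w_+]$ in the operator norm. If $S\in X_{k-\gamma}$ is microscopic, then $G=(\bL+\bP)^{-1}S$ is the unique microscopic solution in $X_0$ of $\bL G=S$.
\end{lemma}

\section{Estimates on the linear terms}

Let $Y$ be a Banach space. We say that a family of maps $[0,T]\times\R\to Y$, indexed by $\sigma$, belongs to $\cP^m(Y)$ if the maps are $C^m$ and their derivatives of order at most $m$ are bounded by $C\sigma^{-N}$. We omit $Y$ when it is finite-dimensional. Only $m\le11$ will occur. These classes are preserved by bounded bilinear operations. By Lemma \ref{lemwave}, they contain every smooth $Y$-valued function of $w(t,x_1)$. Moreover, $D$ maps $\cP^m(X_{k+1})$ into $\cP^{m-1}(X_k)$.

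\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.} We construct $F_n$ by induction on $n\le5$ so that
\begin{equation}\label{ind}
F_n\in\cP^{11-2n}(X_k)\ \text{ for all }k,\qquad \bP DF_n=0.
\end{equation}
This implies the theorem. For $n=0$ it holds because $F_0=M_{w(t,x_1)}$ and $(\rho_0,u_0,\theta_0)$ solves the Euler system.

Suppose that \eqref{ind} holds up to some $n\le4$, and put $m=9-2n\ge1$. The equation for $F_{n+1}$ is
\[
\bL F_{n+1}=\sum_{\substack{i+j=n+1\\i,j\ge1}}Q(F_i,F_j)-DF_n.
\]
Its right side is microscopic, and lies in $\cP^{m+1}(X_k)$ for all $k$ by \eqref{bilinf}. Since $\bL\bP=0$, Lemma \ref{leminv} determines $G=F_{n+1}-\bP F_{n+1}$ and gives $G\in\cP^{m+1}(X_k)$ for all $k$.

For the macroscopic part, diagonalize the quadratic form $e\mapsto\int\xi_1e(\xi)^2\exp(-|\xi|^2/2)\,d\xi$ on the span of $1,\xi,|\xi|^2$. This gives a fixed basis $e_1,\dots,e_5$ and fixed numbers $\lambda_i$ with
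\[
\frac1{\rho_0}\int e_i(\xi)e_j(\xi)\ms\,dv=\delta_{ij},\qquad
\frac1{\rho_0}\int\xi_1e_i(\xi)e_j(\xi)\ms\,dv=\lambda_i\delta_{ij}.
\]
Write $F_{n+1}=G+\sum_jU_j(t,x_1)e_j(\xi)\ms$. By \eqref{Dpoly}, the condition $\bP DF_{n+1}=0$ becomes
\begin{equation}\label{hyp}
\pa_tU+\Lambda\pa_{x_1}U+(\pa_{x_1}w)JU=g,
\end{equation}
where
\begin{gather*}
\Lambda={\rm diag}\big(u_0^1+\lambda_i\sqrt{\theta_0}\big),\qquad
J_{ij}=\frac1{\rho_0}\int e_i(\xi)\tilde e_j(\xi)\ms\,dv,\\
g_i=-\frac1{\rho_0}\int e_i(\xi)DG\,dv.
\end{gather*}
Here $g\in\cP^m$. The entries of $J$ are absolute constants, and by \eqref{curve} so are those of $\Lambda'=d\Lambda/dw$. By \eqref{macro} and the embedding $H^s(\R)\subset C^9_b(\R)$, we have $\|U(0)\|_{C^m_b}\le C\sigma^{-N}$.

The linear diagonal system \eqref{hyp} has a unique $C^m_b$ solution, given by Picard iteration along its characteristics. For $l\le m$, the derivative $\pa_{x_1}^lU$ solves the same system with $J$ replaced by $J+l\Lambda'$. Its source is $\pa_{x_1}^lg$ plus constant matrices times $(\pa_{x_1}^{l+1-j}w)\pa_{x_1}^jU$, $j<l$. If these lower derivatives of $U$ are bounded by $C\sigma^{-N}$, integration along the characteristics gives
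\[
\|\pa_{x_1}^lU(t)\|_{L^\infty}\le C\sigma^{-N}+C_*\int_0^t\ell(\tau)\|\pa_{x_1}^lU(\tau)\|_{L^\infty}\,d\tau.
\]
Gronwall's inequality and Lemma \ref{lemwave} then bound $\pa_{x_1}^lU$ by $C\sigma^{-N-2C_*}$. Induction on $l$ controls all the space derivatives, and \eqref{hyp} controls those involving $t$. Hence $U\in\cP^m$, which proves \eqref{ind} for $n+1$. $\hfill\Box$

\section{Proof of the main theorem}

From now on $k=2\beta\ge4$, $\sigma=\ep^\eta$ with $0<\eta\le\frac1{200}$, and $\ep$ is small. Let $\varphi_{x_0}(x)=e^{-|x-x_0|/a}$. For functions on $[0,T]\times\R^3\times\R^3$ we put
\begin{gather*}
\|R\|_j=\sup_t\|W_jR(t)\|_{L^\infty_{x,v}},\qquad
\loc R_l^2=\sup_{t,x_0}\int\varphi_{x_0}(x)\,[R(t,x)]_l^2\,dx,\\
\tn R=\loc R_0+\ep^{3/2}\|R\|_k.
\end{gather*}
For initial data the same symbols are used with $t=0$ only. By \eqref{embed}, $\loc R_l\le Ca^{3/2}\|R\|_0$, so $\tn\cdot$ is a complete norm on $\{\|R\|_k<\infty\}$. Covering $\R^3$ by the balls of radius $2a$ centered on $x_0+a\mathbb Z^3$, we see that
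\begin{equation}\label{equiv}
\loc{F_R^\ep}_0\simeq\sup_{t,x_0}\|f^\ep(t)I_{\{|x-x_0|\le2a\}}\|_{L^2_{x,v}}.
\end{equation}
Also, $\|F_R^\ep\|_k$ is a constant multiple of $\sup_t\|h^\ep(t)\|_{L^\infty_{x,v}}$.

We first study the linear problem
\begin{equation}\label{lin}
DR+\frac1\ep\bL R=S,\qquad R(0)=\Rin,
\end{equation}
where $\|\Rin\|_k$ and $\|S\|_{k-\gamma}$ are finite and $\bP S=0$. It is equivalent to
\begin{equation}\label{duh}
R(t,x,v)=e^{-I(t)}\Rin(x-tv,v)+\int_0^te^{-I(\tau)}\Big(\frac1\ep KR+S\Big)(t-\tau,x-\tau v,v)\,d\tau,
\end{equation}
where
\[
I(\tau)=\frac1\ep\int_0^\tau\nu(t-\tau',x-\tau'v,v)\,d\tau'\ge\frac{c\jb v^\gamma\tau}\ep.
\]
The contributions of $\Rin$ and $S$ to \eqref{duh} have $\|\cdot\|_k$-norm at most $CA$, where
\[
A:=\|\Rin\|_k+\ep\|S\|_{k-\gamma}.
\]
Since $K$ is bounded on $X_k$, Picard iteration shows that the Volterra equation \eqref{duh} has a unique solution with $\|R\|_k<\infty$.

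\subsection{Localized $L^2$-estimate}

\begin{lemma}\label{lemL2}
The solution of \eqref{lin} satisfies
\[
\loc R_0\le C\sigma^{-N}\big(\loc{\Rin}_0+\ep^{1/2}\loc S_{-\gamma}+\ep^2\|R\|_k\big).
\]
\end{lemma}

\noindent{\bf Proof.} Fix $x_0$, and write $\varphi=\varphi_{x_0}$, $R^\perp=R-\bP R$ and $E(t)=\int\varphi[R]_0^2\,dx$. By \eqref{Dpoly} with $e=1$, for which $\tilde e$ is cubic,
\[
\Big|D\frac\varphi\ms\Big|\le p\,\frac\varphi\ms,\qquad p:=\frac{|v|}a+C_*\ell(t)\jb\xi^3.
\]
Differentiate $\varphi R^2/\ms$ along the lines of free transport and integrate in $(x,v)$. This is legitimate because, for fixed $\ep$, every term is $O(\varphi e^{-c|v|^2})$. Using \eqref{coer} and $(S,R)=(S,R^\perp)$, we obtain
\begin{equation}\label{energy}
E'+\frac{2c_0}\ep\int\varphi[R^\perp]_\gamma^2\,dx\le\int\varphi\,\Big\{(pR,R)+2[S]_{-\gamma}[R^\perp]_\gamma\Big\}\,dx.
\end{equation}
We have $(pR,R)\le2(p\bP R,\bP R)+2(pR^\perp,R^\perp)$. The function $\bP R/\ms$ is a polynomial in $\xi$ of degree at most two, and all norms on these polynomials are equivalent. Hence
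\[
(p\bP R,\bP R)\le\Big(\frac Ca+C_*\ell(t)\Big)[R]_0^2.
\]
For the other part, $p\le C\sigma^{-1}\jb v^3$. Since $\gamma>-3$, \eqref{interp} and \eqref{embed} give
\[
(pR^\perp,R^\perp)\le C\sigma^{-1}\big(\ep^{-1/4}[R^\perp]_\gamma^2+\ep^4\|R\|_k^2\big).
\]
The first term on the right is absorbed by the left side of \eqref{energy}, because $\sigma^{-1}\ep^{-1/4}\ll\ep^{-1}$. With Young's inequality for the source and $\int\varphi\,dx=Ca^3$, we arrive at
\[
E'\le\Big(\frac Ca+C_*\ell(t)\Big)E+C\ep\loc S_{-\gamma}^2+C\sigma^{-1}a^3\ep^4\|R\|_k^2.
\]
Since $T\le a=\sigma^{-2}$, the lemma follows from Gronwall's inequality and Lemma \ref{lemwave}. $\hfill\Box$

\subsection{Weighted $L^\infty$-estimate}

\begin{lemma}\label{lemLinf}
The solution of \eqref{lin} satisfies
\[
\|R\|_k\le C\big(\|\Rin\|_k+\ep\|S\|_{k-\gamma}+\ep^{-3/2}\loc R_0\big).
\]
\end{lemma}

\noindent{\bf Proof.} Let $\varrho(t,x)=\int|R|\,dv$ and $\bar\varrho=\sup_t\|\varrho(t)\|_{L^\infty_x}<\infty$. The function $\psi(\tau,v)=\ep^{-1}\jb v^\gamma e^{-c\jb v^\gamma\tau/\ep}$ satisfies
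\begin{equation}\label{psi}
\int_0^\infty\psi\,d\tau=\frac1c,\qquad
\psi\le\frac{C\jb v^\gamma}{\ep+\jb v^\gamma\tau}\le\frac{C\jb v}{\ep+\tau}.
\end{equation}
Inserting \eqref{key} into \eqref{duh}, we get for every $\delta>0$
\begin{equation}\label{star}
W_k|R(t,x,v)|\le CA+C\delta\|R\|_k+C_\delta\int_0^t\psi(\tau,v)\varrho(t-\tau,x-\tau v)\,d\tau.
\end{equation}
Taking the supremum, with one fixed small $\delta$, gives
\begin{equation}\label{Rrho}
\|R\|_k\le C(A+\bar\varrho).
\end{equation}

Now let $\delta$ be arbitrary again, divide \eqref{star} by $W_k$, and integrate in $v$. By \eqref{psi}, \eqref{Rrho} and $\jb v/W_k\le Ce^{-|v|}$,
\[
\varrho(t,x)\le CA+C\delta(A+\bar\varrho)+C_\delta\int_0^t\frac1{\ep+\tau}\int e^{-|v|}\varrho(t-\tau,x-\tau v)\,dv\,d\tau.
\]
In the inner integral use H\"older's inequality and put $y=x-\tau v$. Since $\tau\le a$, we have $e^{-|v|}\le\varphi_x(y)$. Also $\varrho^4\le C\bar\varrho^2[R]_0^2$ by \eqref{embed}. The inner integral is thus at most
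\[
C\Big(\tau^{-3}\int\varphi_x(y)\varrho(t-\tau,y)^4\,dy\Big)^{1/4}\le C\tau^{-3/4}\bar\varrho^{1/2}\loc R_0^{1/2}.
\]
As $\int_0^\infty\tau^{-3/4}(\ep+\tau)^{-1}d\tau=C\ep^{-3/4}$, it follows that
\[
\bar\varrho\le CA+C\delta(A+\bar\varrho)+C_\delta\,\bar\varrho^{1/2}\big(\ep^{-3/2}\loc R_0\big)^{1/2}.
\]
A small $\delta$ and Young's inequality give $\bar\varrho\le C(A+\ep^{-3/2}\loc R_0)$. Together with \eqref{Rrho}, this proves the lemma. $\hfill\Box$

\subsection{Proof of Theorem \ref{thm2}}
Finitely many exponents $N$ occur in the proof, and none depends on $\eta$. We fix $\eta_0\le\frac1{200}$ so that $N\eta_0\le\frac1{25}$ for each of them. Then $\sigma^{-N}\le\ep^{-1/25}$.

Combine Lemmas \ref{lemL2} and \ref{lemLinf}. The term $C\sigma^{-N}\ep^2\|R\|_k\le C\sigma^{-N}\ep^{1/2}\tn R$ can be absorbed, so the solution of \eqref{lin} obeys
\begin{equation}\label{linest}
\tn R\le C\sigma^{-N}\big(\tn{\Rin}+\ep^{1/2}\loc S_{-\gamma}+\ep^{5/2}\|S\|_{k-\gamma}\big).
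\end{equation}

\smallskip
\noindent{\it Existence and bounds.} Let $\mathcal B$ be the ball $\tn R\le\ep^{-1/2}$, on which $\ep^2\|R\|_k\le1$. For $R\in\mathcal B$, let $\Phi(R)$ solve \eqref{lin} with $\Rin=F_R^\ep(0)$ and with the microscopic source $\mathcal S(R)$ of \eqref{rem}. Theorem \ref{thm1} and \eqref{bilinf} give
\[
\|H\|_k+\|Z\|_{k-\gamma}+\loc Z_{-\gamma}\le C\sigma^{-N}.
\]
By \eqref{data}, $\tn{\Rin}\le C\ep^{-1/8}a^3$. Since $\frac18+\frac1{25}=\frac{33}{200}$ and $a^3\le\ep^{-3/100}$, \eqref{linest} yields
\begin{equation}\label{Phi0}
\tn{\Phi(0)}\le C\sigma^{-N}\big(\tn{\Rin}+\ep^{5/2}\big)\le C\ep^{-\frac{33}{200}}a^3\le\tfrac12\ep^{-1/2}.
\end{equation}
For $R_1,R_2\in\mathcal B$ and $V=R_1-R_2$, we have
\[
\mathcal S(R_1)-\mathcal S(R_2)=Q_s(\tilde H,V),\qquad \tilde H=H+\tfrac12\ep^2(R_1+R_2),
\]
and $\|\tilde H\|_k\le C\sigma^{-N}$. By \eqref{interp}, $\loc V_\gamma\le\ep^{-1/8}\loc V_0+C\ep^2a^{3/2}\|V\|_k$. So \eqref{linest} and Lemma \ref{lemQ} give
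\begin{align*}
\tn{\Phi(R_1)-\Phi(R_2)}&\le C\sigma^{-N}\big(\ep^{1/2}\loc V_\gamma+\ep^{5/2}\|V\|_k\big)\\
&\le C\sigma^{-N}\ep^{3/8}\tn V\le\tfrac12\tn V.
\end{align*}
Thus $\Phi$ is a contraction of $\mathcal B$ into itself. Its fixed point $F_R^\ep$ solves \eqref{rem}, and $\tn{F_R^\ep}\le2\tn{\Phi(0)}$. In view of \eqref{Phi0} and \eqref{equiv}, this proves \eqref{main2} and \eqref{maininf}.

\smallskip
\noindent{\it Positivity.} Write $F=F^\ep$, and let $\|\cdot(t)\|_j$ denote the norm at time $t$. We have
\begin{equation}\label{close}
\|F-\ms\|_k\le\ep\|H\|_k+\ep^3\|F_R^\ep\|_k\le C\ep^{24/25}.
\end{equation}
Hence $\|F\|_k\le C$, and $\nu[F]\ge0$ by \eqref{nu}. With $F^\pm=\max\{\pm F,0\}$,
\[
\ep DF+\nu[F]F=Q_+(F,F)\ge-Q_+(F^+,F^-)-Q_+(F^-,F^+).
\]
Integrating along lines and using $F(0)\ge0$ and \eqref{bilinf}, we find
\[
\|F^-(t)\|_k\le\frac C\ep\int_0^t\|F^-(\tau)\|_k\,d\tau.
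\]
Therefore $F^-=0$.

\smallskip
\noindent{\it Uniqueness.} Let $\tilde F$ be a solution with the same initial value and $\|\tilde F\|_k<\infty$. Then $V=\tilde F-F$ satisfies
\[
\ep DV+\nu[F]V=Q_+(\tilde F,V)+Q_+(V,F)-\nu[V]\tilde F,\qquad V(0)=0.
\]
Since $k-1\ge3$ and $\gamma\le1$, \eqref{bilinf} and \eqref{nu} bound the $X_{k-1}$-norm of the right side by $C(\|F\|_k+\|\tilde F\|_k)\|V(t)\|_{k-1}$. As $\nu[F]\ge0$, Gronwall's inequality gives $V=0$. $\hfill\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} The map $w\mapsto M_w\in X_0$ is Lipschitz. So Lemma \ref{lemwave} gives $|\ms-\mu|_0\le C\ep^{\eta-\zeta}|\ln\ep|$ for $t\ge\ep^\zeta$. It remains to add \eqref{close}. $\hfill\Box$

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lemwave}.} We have $w(t,x_1)=w_\sigma(y)$, where $x_1=y+tw_\sigma(y)$.

1) Here $\pa_{x_1}=(1+tw_\sigma')^{-1}\pa_y$ and $0<w_\sigma'\le d/\sigma$. This gives $0\le\pa_{x_1}w\le\ell$, and clearly $\exp\int_0^T\ell\,dt=1+d\sigma^{-2}$. Each $\pa_{x_1}^mw$ is a fixed polynomial in $t$, the derivatives of $w_\sigma$, and $(1+tw_\sigma')^{-1}\in(0,1]$. Time derivatives are converted into space derivatives by \eqref{burgers}.

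2) Since $x_1/t=w+y/t$ and $w\in[w_-,w_+]$, we have $|w-w^r|\le|y|/t$. This suffices when $|y|\le\sigma|\ln\sigma|$. If $\pm y>\sigma|\ln\sigma|$, then $w^r$ lies between $w$ and $w_\pm$, and $|w-w_\pm|\le2de^{-2|y|/\sigma}\le2d\sigma^2$.

3) By \eqref{curve}, $du^1/dw=\frac34$ and $d\sqrt\theta/dw=-\frac14\sqrt{3/5}$. Moreover
\[
Dw=(v_1-w)\pa_{x_1}w=\sqrt{\theta_0}\big(\xi_1+\sqrt{5/3}\big)\pa_{x_1}w.
\]
Hence $D\xi=(\pa_{x_1}w)q(\xi)$, where $q(\xi)=\frac14\big(\xi_1+\sqrt{5/3}\big)\big(\sqrt{3/5}\,\xi-(3,0,0)\big)$. As $\rho_0\theta_0^{-3/2}$ is constant, $\ms$ is a constant multiple of $\exp(-|\xi|^2/2)$. So \eqref{Dpoly} holds with $\tilde e=q\cdot(\nabla e-\xi e)$. $\hfill\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lemQ}.} To bound $Q_+$ we may assume that $F,G\ge0$ and $b=|\cos\vartheta|$. Under the measure $|\cos\vartheta|\,d\omega$, the quantity $\cos^2\vartheta$ is uniformly distributed on $[0,1]$. The angle between $v'-u'$ and $v-u$ has cosine $1-2\cos^2\vartheta$, so the direction of $v'-u'$ is uniformly distributed on $\mathbb S^2$. We may therefore interchange $u'$ and $v'$ in any $\omega$-integral. In particular, $Q_+(F,G)=Q_+(G,F)$ for this $b$.

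Put $\lambda=1/(4\theta_M)$, $z=u-v$ and $g=W_kG$. Conservation of energy gives
\[
W_k(v)\le Ce^{-\lambda|u|^2}\big(\jb{u'}^{-k}+\jb{v'}^{-k}\big)W_k(u')W_k(v'),
\]
and so
\begin{equation}\label{gain}
W_kQ_+(F,G)\le C|F|_k\iint|z|^\gamma|\cos\vartheta|\,e^{-\lambda|u|^2}\big(\jb{u'}^{-k}+\jb{v'}^{-k}\big)g(v')\,d\omega du.
\end{equation}
Bound $g$ by $|G|_k$. By the symmetry above, it is then enough to treat the term with $\jb{u'}^{-k}$. Since $|u'-u|=|z\cdot\omega|$, we have $\jb{u'}^{-k}\le C\jb u^k\jb{z\cdot\omega}^{-k}$. Since $k>2$,
\[
\int_{\mathbb S^2}|\cos\vartheta|\jb{z\cdot\omega}^{-k}d\omega=4\pi\int_0^1\frac{r\,dr}{(1+r^2|z|^2)^{k/2}}\le\frac C{\jb z^2}\le\frac{C\jb u^2}{\jb v^2}.
\]
Integration in $u$ now gives $W_kQ_+(F,G)\le C\jb v^{\gamma-2}|F|_k|G|_k$. With \eqref{nu}, this proves \eqref{bilinf}.

For \eqref{bil2}, the Cauchy--Schwarz inequality and $B\le C|v-u|^\gamma$ give
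\[
|Q(F,G)|^2\le C\nu\iint|v-u|^\gamma\,\frac{F(u')^2G(v')^2+F(u)^2G(v)^2}{\ms(u)}\,d\omega du.
\]
Divide by $\jb v^\gamma\ms(v)$ and integrate in $v$. For fixed $\omega$, the map $(u,v)\mapsto(u',v')$ preserves $du\,dv$, $|v-u|$ and $\ms(u)\ms(v)$. Hence
\[
[Q(F,G)]_{-\gamma}^2\le C\iint|v-u|^\gamma\frac{F(u)^2}{\ms(u)}\frac{G(v)^2}{\ms(v)}\,du\,dv.
\]
The right side is symmetric in $F$ and $G$. It is at most $C|F|_0^2[G]_\gamma^2$, because $F^2/\ms\le C|F|_0^2e^{-c|u|^2}$. $\hfill\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lemK}.} By \eqref{bilinf} and \eqref{nu}, $|KG|_{k+2-\gamma}\le C|G|_k$. Thus $K$ is bounded on $X_k$, and there is $r=r(\delta)$ such that $W_{k-\gamma}|KG|\le\delta|G|_k$ for $|v|\ge r$.

Let $|v|\le r$. We keep the notation of the previous proof, with $g=W_k|G|$. Then $e^{-\lambda|u|^2}\le C_re^{-\lambda|z|^2/2}$ and $v'=v+(z\cdot\omega)\omega$. Apply \eqref{gain} to both gain terms of $K$, and bound $\nu[G]\ms$ directly. This gives
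\begin{align*}
W_{k-\gamma}|KG|(v)&\le C_r\iint|z|^\gamma e^{-\lambda|z|^2/2}\big\{g(v+(z\cdot\omega)\omega)+g(v+z)\big\}\,d\omega dz\\
&=:\int g(v+y)\,\kappa(dy).
\end{align*}
The measure $\kappa$ does not depend on $v$ or $w$, and it is finite because $\gamma>-3$. It is also absolutely continuous. Indeed, let $E\subset\R^3$ be a null set. By polar coordinates, $\{\tau\in\R:\tau\omega\in E\}$ is null for almost every $\omega$, and for such $\omega$ the set $\{z:(z\cdot\omega)\omega\in E\}$ is null.

So $\kappa\in L^1(\R^3)$. Write $\kappa=\kappa_1+\kappa_2$, where $\|\kappa_1\|_{L^1}\le\delta$ and $\kappa_2$ is bounded with compact support. The first part contributes at most $\delta|G|_k$. The second contributes at most $C_\delta\|G\|_{L^1_v}$, since $W_k$ is bounded on compact sets. $\hfill\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{leminv}.} For $\tau\in[0,1]$ consider the bounded operators
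\[
\bL_\tau=(1-\tau)\nu+\tau(\bL+\bP)=\nu-\tau K+\tau\bP:\ X_k\to X_{k-\gamma}.
\]
By \eqref{coer}, \eqref{nu} and $[\bP G]_\gamma\le C[\bP G]_0$, we have, uniformly in $\tau$,
\[
c[G]_\gamma^2\le(\bL_\tau G,G)\le[\bL_\tau G]_{-\gamma}[G]_\gamma.
\]
So $[G]_\gamma\le C|\bL_\tau G|_{k-\gamma}$ by \eqref{embed}. On the other hand, $\nu G=\bL_\tau G+\tau KG-\tau\bP G$, and \eqref{key} and \eqref{embed} give
\[
c|G|_k\le|\bL_\tau G|_{k-\gamma}+\delta|G|_k+C_\delta[G]_\gamma.
\]
Taking $\delta=c/2$, we conclude that $|G|_k\le C|\bL_\tau G|_{k-\gamma}$, uniformly in $\tau$.

We now use the method of continuity. The operator $\bL_0=\nu$ is invertible. By the uniform bound and a Neumann series, invertibility passes from any $\tau$ to all parameters within a fixed distance of $\tau$. Hence $\bL_1=\bL+\bP$ is invertible.

By \eqref{bilinf} and the smoothness of $w\mapsto M_w\in X_k$, the operator $\bL$ is a smooth function of $w$. So is the finite-rank operator $\bP$, and therefore so is $(\bL+\bP)^{-1}$. Finally, $\bP\bL=0$. Thus $(\bL+\bP)G=S$ and $\bP S=0$ imply $\bP G=0$ and $\bL G=S$. Uniqueness follows from \eqref{coer}. $\hfill\Box$

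\end{document}
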